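# Global stability of a Sarma superfluid near orbital Feshbach resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a three-dimensional imbalanced Fermi gas near an orbital Feshbach resonance, within the zero-temperature mean-field theory of the two-channel model. We prove that the uniform superfluid with a gapped open channel and a gapless (Sarma) closed channel lies below every other periodic configuration of the pairing fields. No ansatz is made for the competing states. At weak Josephson coupling the criterion is sharp up to phase boundaries: the decoupled channels must be BCS and normal, respectively. At a large density contrast between the channels, stability holds without a weak-coupling assumption and for any gapless value of the closed-channel order parameter. Both Fermi-surface topologies are covered, and explicit parameter windows are given.

## I. INTRODUCTION

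The Sarma, or breached-pair, phase [1,2] is a uniform superfluid whose excess fermions form gapless Fermi surfaces. In a single band on the BCS side it is unstable, and gives way to phase separation or to a Fulde–Ferrell–Larkin–Ovchinnikov (FFLO) state [3]. A second, fully gapped band can remove the instability against uniform changes of the gap, as shown by Barzykin and Gor'kov [4] and by He and Zhuang [5].

An orbital Feshbach resonance (OFR) [6] realizes a two-band model with cold atoms. Zou, He, Liu and Hu [7] found numerically that the detuning stabilizes a state [BCS]ₒ[Sarma]꜀, gapped in the open channel and gapless in the closed one. They tested it at selected parameters against uniform states and against one plane wave in the open channel. Yu, Zhang and Liu [8] extended the comparison to independent imbalances, with a common plane wave in both channels.

Such comparisons do not identify the ground state. Domain-wall states can be favorable where plane waves are not [9], and two-band systems support whole families of modulated phases [10]. The rigorous studies of imbalanced pairing in Refs. [11,12] assume translation invariance. The known argument that excludes inhomogeneous states [13] concerns balanced gases.

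In this work we prove the stability of [BCS]ₒ[Sarma]꜀ against all periodic pairing fields, of any amplitude and with any unit cell. These include FFLO crystals, vortex lattices and domain patterns. The difficulty is that the gapless channel can gain energy from a modulation, while the Goldstone mode makes slow modulations arbitrarily cheap. We therefore work with the square of the Bogoliubov–de Gennes Hamiltonian, in which a constant phase rotation is no perturbation at all. The gapless Fermi surfaces are then controlled by the method of Frank, Lewin, Lieb and Seiringer [14] and of Rumin [15].

Section II defines the model, Sec. III states the results, and Sec. IV derives them from two energy inequalities. Section V concludes. The supporting estimates are proved in Appendices A–C.

## II. MODEL

### A. Grand potential of a periodic state

The channels $n=o,c$ have chemical potentials $\mu_n\pm h_n$, with $h_n=\delta\mu_n\ge0$, $\mu_o>0$ and $\mu_c=\mu_o-\delta(B)/2$. The choice of Ref. [7] is $h_o=h_c$. We set $\hbar=2M=1$ and fix a unit of length. The renormalized couplings are

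$$\lambda_0=\frac{1}{8\pi}\frac{a_{s0}}{a_{s0}^2-a_{s1}^2},\qquad J=\frac1{8\pi}\left|\frac{a_{s1}}{a_{s0}^2-a_{s1}^2}\right|.$$

The sign of the Josephson coupling $J$ has been absorbed into $\Delta_c$.

Fields are smooth and periodic on an arbitrary common lattice. We write $\langle\cdot\rangle$ for the cell average, $\|f\|^2=\langle|f|^2\rangle$, and $f_{\mathbf q}$ for Fourier coefficients. For one channel let $K=-\nabla^2-\mu$, $\xi_k=k^2-\mu$, and

$$H[\Delta]=K\sigma_3+\hat\Delta,\qquad \hat\Delta=\begin{pmatrix}0&\Delta\\ \bar\Delta&0\end{pmatrix}.$$

Let $|i\rangle=|\mathbf k,s\rangle$ be Nambu plane waves normalized on the cell. Put $\int_k=\int d^3k/(2\pi)^3$ and $\sum_i=\frac12\sum_s\int_k$. Then $\tau(O)=\sum_i\langle i|O|i\rangle$ is half the trace per volume, and $\|O\|_2^2=\tau(O^\dagger O)$.

Filling the negative levels of $H-h$ and adding the contact counterterm gives

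$$\mathcal E_h[\Delta]=\sum_i\Big[\xi_k-\langle i|\max(|H|,h)|i\rangle+\frac{\|\Delta\|^2}{2k^2}\Big].\tag{1}$$

The mean-field ground state minimizes

$$\Omega=\sum_n\big(\mathcal E_{h_n}[\Delta_n]-\lambda_0\|\Delta_n\|^2\big)-2J\,\mathrm{Re}\langle\bar\Delta_o\Delta_c\rangle,\tag{2}$$

where each term uses its own $\mu_n$. For constant fields this is the thermodynamic potential of Ref. [7].

### B. Uniform solutions

For a constant field $d$, let $E_k=\sqrt{\xi_k^2+d^2}$ and

$$g(d^2)=\frac{\partial\mathcal E_h}{\partial(d^2)}=\int_k\Big[\frac1{2k^2}-\frac{\theta(E_k-h)}{2E_k}\Big].$$

The gap equations for $\Delta_n=d_n>0$ are

$$g_o(d_o^2)-\lambda_0=J\frac{d_c}{d_o},\qquad g_c(d_c^2)-\lambda_0=J\frac{d_o}{d_c}\equiv m.\tag{3}$$

A solution is of type [BCS]ₒ[Sarma]꜀ if $d_o>h_o$, $d_c<h_c$ and $\eta\equiv\sqrt{h_c^2-d_c^2}>-\mu_c$. Its Fermi surfaces lie at $k_\pm^2=\mu_c\pm\eta$. There are two if $\mu_c>\eta$ and one if $|\mu_c|<\eta$. We call its grand potential $\Omega_S$.

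Define the energy measured from the tangent at a uniform state,

$$R_{h,d}[\Delta]=\mathcal E_h[\Delta]-\mathcal E_h[d]-g(d^2)(\|\Delta\|^2-d^2).$$

With $u=\Delta_o/d_o$, Eq. (3) gives the exact identity

$$\Omega-\Omega_S=R_{h_o,d_o}[d_ou]+R_{h_c,d_c}[\Delta_c]+m\|\Delta_c-d_cu\|^2.\tag{4}$$

We also need a spectral form of $R$. For an operator $A$, let $\nu_i$ be its spectral measure in the state $|i\rangle$. For a function $f$, set

$$b_f(x,a)=f(x)-f(a)-f'(a)(x-a),\qquad \mathcal B_f[A]=\sum_i\int d\nu_i(x)\,b_f(x,\xi_k^2).$$

For $A=H^2-d^2$ the mean of $\nu_i$ is $\xi_k^2+\|\Delta\|^2-d^2$. Hence

$$R_{h,d}[\Delta]=-\mathcal B_f[H^2-d^2],\qquad f(x)=\max\big(\sqrt{x+d^2},h\big).\tag{5}$$

At large $k$ we have $|b_f|\le C(x-\xi_k^2)^2/k^6$ and $\|(A-K^2)|i\rangle\|=O(k)$. Equations (1) and (5) therefore converge absolutely.

## III. SARMA SUPERFLUIDITY

The distance of $u$ from the constants of modulus one is measured by

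$$D(u)=\big\||u|-1\big\|^2+\sum_{\mathbf q}\min(q^2,1)|u_{\mathbf q}|^2 .$$

We call a solution of Eq. (3) *globally stable* if, for some $c>0$,

$$\Omega[\Delta_o,\Delta_c]-\Omega_S\ge c\big[D(u)+\|\Delta_c-d_cu\|^2\big]\tag{6}$$

for all fields and all lattices. It is then the unique minimizer, up to a common constant phase. Taking $u=e^{i\mathbf Q\cdot\mathbf r}$ shows that its phase stiffness is positive. Since $\Omega$ is additive, no macroscopic mixture of periodic states can lie lower either.

### A. Weak Josephson coupling

Consider the single-channel functional $\mathcal E_h[\Delta]-\lambda\|\Delta\|^2$ on all periodic fields. We call $(\mu,h,\lambda)$ a *BCS point* if, for all nearby $(h',\lambda')$, it is minimized by a constant larger than $h'$. We call it a *normal point* if, for all nearby $(h',\lambda')$, it is minimized by $\Delta=0$. Let $d_*$ be the gap of the decoupled, balanced open channel.

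**Theorem 1.** *Let $(\mu_o,h_o,\lambda_0)$ be a BCS point and $(\mu_c,h_c,\lambda_0)$ a normal point, with $h_c>0$, $\mu_c>-h_c$ and $\mu_c\ne h_c$. There is $J_0>0$ such that, for $0<J<J_0$, Eq. (3) has a globally stable [BCS]ₒ[Sarma]꜀ solution with*

$$d_o=d_*+O(J^2),\qquad d_c=\frac{Jd_*}{g_c(0)-\lambda_0}+O(J^3).\tag{7}$$

*It has two Fermi surfaces if $\mu_c>h_c$, and one if $\mu_c<h_c$.*

*Conversely, suppose that at $J=0$ either $d_*$ is not a minimizer for the open channel, or $0$ is not a minimizer for the closed channel. Then no branch tending to $(d_*,0)$ is a minimizer at small $J$.*

As $J\to0$, this branch is thus the ground state throughout the overlap of the two single-channel phases, and nowhere outside it. Only the phase boundaries and the Lifshitz line $\mu_c=h_c$ are left undecided. The interaction within each channel may be arbitrarily strong.

### B. Arbitrary Josephson coupling

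The induced gap in Theorem 1 is small. Neither a small gap nor a small $J$ is needed when the open channel is much denser than the closed one.

**Theorem 2.** *Fix $\vartheta<1/2$ and any closed-channel data with $0<d_c<h_c$, $\eta>-\mu_c$ and $\eta\ne\mu_c$. There is $\mu_*$ such that the following holds whenever*

$$\mu_o>\mu_*,\qquad d_c<d_o\le\mu_o,\qquad h_o\le\vartheta d_o .$$

*Equation (3) determines $\lambda_0$ and $J>0$, and at these couplings the state $(d_o,d_c)$ is globally stable.*

For fixed $d_o$ and $\mu_o\to\infty$, the coupling ratio $|a_{s1}/a_{s0}|=J/|\lambda_0|$ tends to $d_c/d_o$. This can be any number in $(0,1)$.

### C. Explicit windows

The hypotheses of Theorem 1 can be checked without knowing the exact single-channel phase boundaries.

**Proposition 3.** *The open channel is at a BCS point if $h_o<d_*/2$. The closed channel, with $h_c>0$, is at a normal point if either $\mu_c\le0$ and $\lambda_0\le0$, or $h_c\le2\mu_c$ and*

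$$-\lambda_0>\frac{\sqrt{\mu_c}}{4\pi^2}\Big[\ln\frac{8\mu_c}{h_c}+2-\sqrt2\Big].\tag{8}$$

We give two examples with $h_o=h_c=\delta\mu$ and small $J$.

At unitarity, $\lambda_0=0$, the gap is $d_*\simeq1.162\mu_o$ [16]. The state with one Fermi surface is then the ground state for $\delta\mu<0.58\mu_o$ and $-\delta\mu<\mu_c\le0$.

Next take $8\pi\lambda_0=-0.5k_F$ and $\mu_o=0.8\varepsilon_F$, close to the weak-coupling set of Ref. [7], with a larger detuning such that $\mu_c=0.04\varepsilon_F$. Inserting $E_k\le|\xi_k|+d$ in $g_o$ shows that $d_*>0.08\varepsilon_F$. Equation (8) holds for $\delta\mu\ge0.012\varepsilon_F$. The state with two Fermi surfaces is therefore the ground state for $0.012\le\delta\mu/\varepsilon_F<0.04$.

## IV. STABILITY AGAINST ARBITRARY MODULATIONS

### A. The two channels

The gapped channel penalizes every departure from uniformity.

**Proposition 4.** *Let $\mu>0$ and $0<d\le\beta\mu$. Suppose that $h<h'<d$ and that $R_{h',d}\ge0$ on all fields. The latter always holds for $h'=d/2$. Then*

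$$R_{h,d}[du]\ge\kappa D(u),\qquad \kappa=c_\beta\Big(1-\frac h{h'}\Big)\sqrt\mu\,\min(d^2,\mu),$$

*where $c_\beta>0$ depends only on $\beta$.*

To compare the channels, let $w$ be the convolution of $u/\max(1,|u|)$ with a normalized Gaussian of unit width. Then $|w|\le1$, $|\nabla w|\le C$, and

$$\|u-w\|^2+\|\nabla w\|^2+\|\nabla^2w\|^2+\|1-|w|^2\|^2\le CD(u).\tag{9}$$

Indeed, the truncation changes $u$ by at most $\||u|-1\|$ in norm. The first three terms then follow from Parseval's identity, and the last from $1-|w|^2\le2(|1-|u||+|u-w|)$.

We write $\Delta_c=d_cw+\phi$, with no restriction on $\phi$, and set

$$N^2=\|\phi\|^2+\|\nabla w\|^2+\|\nabla^2w\|^2+\|1-|w|^2\|^2.$$

**Proposition 5.** *Let $0\le d<h$ and $\eta=\sqrt{h^2-d^2}$.*

*(a) If $\eta>-\mu$ and $\eta\neq\mu$, then $R_{h,d}[dw+\phi]\ge-CN^2$, where $C$ depends only on $\mu,h,d$.*

*(b) If $h>-\mu$ and $h\ne\mu$, then for all sufficiently small $d$,*

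$$R_{h,d}[dw+\phi]\ge(1-Cd)R_{\eta,0}[\phi]-CdN^2,\tag{10}$$

*where $C$ depends only on $\mu,h$.*

Part (b) is the central estimate. It says that a fluctuation of any size costs almost as much on a modulated Sarma background as in the normal gas with the same Fermi surfaces.

### B. Proof of Theorem 1

Since the closed channel is at a normal point, there is $\epsilon>0$ such that

$$\mathcal E_\eta[\phi]-\mathcal E_\eta[0]\ge(\lambda_0+\epsilon)\|\phi\|^2\tag{11}$$

for all $\phi$ and all $\eta$ near $h_c$. Small constant $\phi$ give $g_c(0)>\lambda_0$. The function $g_c$ is smooth near zero because $\mu_c\ne\pm h_c$, and $g_o'=\int_k1/(4E_k^3)>0$. The implicit function theorem, applied to Eq. (3) with denominators cleared, gives Eq. (7).

Fix $h'$ slightly above $h_o$. For small $J$, the coupling $\lambda'=g_o(d_o^2)$ is close to $\lambda_0$. The single-channel minimizer at $(h',\lambda')$ is therefore a gapped constant, and it equals $d_o$ because $g_o$ is strictly increasing. Thus $R_{h',d_o}\ge0$, and Proposition 4 applies with $\kappa$ bounded away from zero.

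Write $d=d_c$. The normal-state value of $g(0)$ at imbalance $\eta$ is $\lambda_0+m+O(d^2)$. Equations (9)–(11) then give

$$R_{h_c,d}[\Delta_c]\ge(\epsilon-m-Cd)\|\phi\|^2-CdD(u).$$

Also $\|\Delta_c-du\|^2\ge(1-d)\|\phi\|^2-d\|u-w\|^2$. Inserting these bounds in Eq. (4),

$$\Omega-\Omega_S\ge(\kappa-Cd)D(u)+(\epsilon-Cd)\|\phi\|^2 .$$

Since $d=O(J)$ and $\|\Delta_c-du\|^2\le2\|\phi\|^2+CD(u)$, Eq. (6) follows for small $J$.

For the converse, put a field of strictly lower single-channel energy in the channel that admits one, and keep the constant in the other. At $J=0$ this state lies strictly below $(d_*,0)$. Both energies are continuous in $J$. ∎

### C. Proof of Theorem 2

Equation (3) gives

$$m=\frac{g_c-g_o}{1-d_c^2/d_o^2},\qquad J=m\frac{d_c}{d_o},\qquad\lambda_0=g_c-m.$$

The increasing function $g_o$ vanishes at $d_o\simeq1.162\mu_o$ [16]. By scaling, $g_o\le-c\sqrt{\mu_o}$ for $d_o\le\mu_o$. Hence $m\to\infty$ as $\mu_o\to\infty$, uniformly in $d_o$. Proposition 4 with $h'=d_o/2$ shows that $\kappa\to\infty$ uniformly as well.

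By Proposition 5(a) and Eq. (9),

$$R_{h_c,d_c}[\Delta_c]\ge-C_c\big[D(u)+\|\Delta_c-d_cu\|^2\big],$$

where $C_c$ depends only on the fixed closed-channel data. Equation (4) gives Eq. (6) once $\min(\kappa,m)>C_c$. ∎

## V. CONCLUSIONS

We have shown that the Sarma superfluid proposed in Ref. [7] is the mean-field ground state among all periodic states, in open regions of parameter space and with either one or two Fermi surfaces. At weak Josephson coupling, its domain of stability is fixed by the single-channel phase diagram.

The thresholds $J_0$ and $\mu_*$ have not been evaluated, so the individual numerical points of Ref. [7] are not certified here. The theorems do not cover the metastable branch of $^{173}$Yb [8], which is not a minimizer of Eq. (2). Corrections beyond mean-field theory are also outside their scope.

## APPENDIX A: THE GAPPED CHANNEL

**An elementary inequality.** Let $\mathsf H$ be self-adjoint and periodic, and let $E_i>0$ be arbitrary weights. Then

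$$\sum_i\frac{\|(|\mathsf H|-E_i)|i\rangle\|^2}{E_i}\ge\frac12\sum_i\sum_j\frac{|\mathsf H_{ij}|^2(E_i-E_j)^2}{E_iE_j(E_i+E_j)},\tag{A1}$$

where $j$ runs over the plane waves in the Bloch sector of $i$. This is a variant of the relative-entropy bound used in Ref. [13].

To prove it, write $\mathsf H=S|\mathsf H|$ with $S$ unitary and Hermitian, and put $Y=S(|\mathsf H|-E)$. Then $\mathsf H_{ji}=S_{ji}E_i+Y_{ji}=S_{ji}E_j+\bar Y_{ij}$, so

$$(E_j-E_i)\mathsf H_{ji}=E_jY_{ji}-E_i\bar Y_{ij}.$$

The squared modulus of the right side is at most $E_iE_j(E_i+E_j)(|Y_{ji}|^2/E_i+|Y_{ij}|^2/E_j)$. Summing gives Eq. (A1).

**Gradient energy.** Take $h=0$, $\Delta=du$ and $\ell=\sqrt\mu/d$. Constants in this appendix depend only on $\beta$. Equation (5) reads

$$R_{0,d}=\sum_i\frac{\|(|H|-E_k)|i\rangle\|^2}{2E_k}.\tag{A2}$$

By Eq. (A1),

$$R_{0,d}\ge\sum_{\mathbf q}|\Delta_{\mathbf q}|^2\int_k\frac{(E_{\mathbf k+\mathbf q}-E_k)^2}{4E_kE_{\mathbf k+\mathbf q}(E_k+E_{\mathbf k+\mathbf q})}.$$

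Keep only the region $d\le\xi_k\le2d$, $\mathbf k\cdot\mathbf q\ge kq/2$, whose volume is at least $c\sqrt\mu\,d$. There $E_{\mathbf k+\mathbf q}-E_k\ge q\sqrt{\mu/2}$, and the integrand is at least $(1-E_k/E_{\mathbf k+\mathbf q})^2/(8E_k)$. Therefore

$$R_{0,d}\ge c\sqrt\mu\sum_{\mathbf q}\min(q^2\ell^2,1)|\Delta_{\mathbf q}|^2.\tag{A3}$$

**Amplitude energy.** Let $G$ be the real wave packet with $\int G^2=1$ and $\tilde G(\mathbf k)\propto\chi(\xi_k/d)$, where $\chi$ is a fixed smooth bump supported in $[1,2]$. It satisfies

$$|\tilde G|^2\le\frac{C}{\sqrt\mu E_k},\qquad\int(KG)^2\le4d^2,\qquad\int r^2G^2\le C\ell^2.$$

Put $\psi=G(\mathbf r-\mathbf x)|s\rangle$ and $\Delta_G(\mathbf x)^2=\int G(\mathbf r-\mathbf x)^2|\Delta(\mathbf r)|^2d^3r$. In $L^2(\mathbb R^3)$ we have $\|H\psi\|^2=\int(KG)^2+\Delta_G^2$ and $\|E\psi\|^2=\int(KG)^2+d^2$. Hence

$$\tfrac15|\Delta_G-d|\le\big|\|H\psi\|-\|E\psi\|\big|\le\|(|H|-E)\psi\|.$$

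Squaring, averaging over $\mathbf x$ and $s$, and using Eq. (A2) gives $\sqrt\mu\,\|\Delta_G-d\|^2\le CR_{0,d}$. By the triangle inequality,

$$\|\Delta_G-|\Delta|\|^2\le\int G(\mathbf r)^2\|\Delta(\cdot+\mathbf r)-\Delta\|^2d^3r\le C\sum_{\mathbf q}\min(q^2\ell^2,1)|\Delta_{\mathbf q}|^2 .$$

Together with Eq. (A3), this yields $R_{0,d}\ge c\sqrt\mu\,d^2\min(1,\ell^2)D(u)$.

**Imbalance.** The energy (1) is concave in $h$, while $\mathcal E_h[d]$ and $g(d^2)$ do not depend on $h$ for $h<d$. Thus

$$R_{h,d}\ge(1-h/h')R_{0,d}+(h/h')R_{h',d}.$$

Finally, $\max(y,d/2)\le(y^2+E_k^2)/(2E_k)$ for all $y\ge0$. This gives $R_{d/2,d}\ge0$ by Eq. (5), and completes the proof of Proposition 4. It also proves the first statement of Proposition 3.

## APPENDIX B: THE GAPLESS CHANNEL

We prove Proposition 5. For $t\in\{0,d\}$ let

$$H_t=H[tw+\phi],\qquad A_t=H_t^2-t^2,\qquad f_t(x)=\sqrt{\max(x,\eta^2)+t^2}.$$

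By Eq. (5), the two energies in Eq. (10) are $R_t=-\mathcal B_{f_t}[A_t]$. Suppressing the index $t$, we define

$$\Phi(x)=\sqrt{x+4h^2},\quad L=\Phi(A_t),\quad\Lambda=\Phi(K^2),\quad Z=L-\Lambda,$$

$$P=-\mathcal B_\Phi[A_t]=\tfrac12\|Z\Lambda^{-1/2}\|_2^2,$$

$$\gamma=\mathbb 1(A_t<\eta^2),\quad\gamma^0=\mathbb 1(K^2<\eta^2),\quad Q=\gamma-\gamma^0 .$$

The perturbation $W=A_t-K^2$ is

$$W=|\phi|^2+2t\,\mathrm{Re}(\bar w\phi)+t^2(|w|^2-1)+\sigma_3[K,\hat\phi]+t\sigma_3[K,\hat w],\tag{B1}$$

where $[K,\hat w]=-(\nabla^2\hat w)-2(\nabla\hat w)\cdot\nabla$.

Let $\Pi$ project on the momentum ball $\xi_k\le10h$, and put $\Pi^\perp=1-\Pi$. For a periodic function $V$ we have $\|V\Pi\|_2\le C\|V\|$. The spectral weight that crosses the Fermi level is measured by

$$X=-\tau(\Pi WQ)=\sum_{i\in\mathrm{ball}}\int_{\rm opp}|x-\xi_k^2|\,d\nu_i(x),$$

where "opp" means that $x$ and $\xi_k^2$ lie on opposite sides of $\eta^2$. With $T_k=|\xi_k^2-\eta^2|$, it follows that $\tau(\Pi TQ^2)\le X$.

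On the ball, $T_k$ is at least a constant times the distance from $k$ to the nearest Fermi radius. This is where $\eta\ne|\mu|$ enters. Under the assumptions of part (b), all constants below are uniform for small $d$.

### 1. A Fermi-surface estimate

For a periodic matrix function $V$ and bounded functions $\alpha_{1,2}$ of momentum,

$$|\tau(\Pi\alpha_1V\alpha_2\Pi Q)|\le C\|V\|\sqrt X.\tag{B2}$$

The argument follows Refs. [14,15]. We may assume $|\alpha_j|\le1$. Split $\Pi Q\Pi$ into blocks using $\gamma^0$ and $\Pi-\gamma^0$.

Up to sign, each diagonal block $\Gamma$ equals the corresponding block of $Q^2$. So $0\le\Gamma\le1$ and $\tau(T\Gamma)\le X$, and the same holds for $\Gamma'=\alpha\Gamma\alpha^\dagger$. Let $\rho$ be the density of $\Gamma'$, and $\rho_\varepsilon$ the density of its compression to $T>\varepsilon$.

The momentum volume of $\{T\le\varepsilon\}$ in the ball is at most $C\varepsilon$. The triangle inequality then gives $\sqrt\rho\le\sqrt{\rho_\varepsilon}+\sqrt{C\varepsilon}$, and hence

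$$X\ge\int_0^\infty\langle\rho_\varepsilon\rangle\,d\varepsilon\ge\int_0^\infty\big\langle(\sqrt\rho-\sqrt{C\varepsilon})_+^2\big\rangle\,d\varepsilon=\frac{\|\rho\|^2}{6C}.$$

By Cauchy–Schwarz, the block contributes at most $\langle|V|\rho_1\rangle^{1/2}\langle|V|\rho_2\rangle^{1/2}\le C\|V\|\sqrt X$. Here $\rho_{1,2}$ are the densities for $\alpha=\bar\alpha_1$ and $\alpha=\alpha_2$.

For the off-diagonal blocks, Cauchy–Schwarz with the weight $T_k+T_{\mathbf k+\mathbf q}$ gives the same bound, provided that

$$\sup_{\mathbf q}\int\frac{d^3k}{T_k+T_{\mathbf k+\mathbf q}}<\infty.$$

The integral runs over momenta $\mathbf k$, $\mathbf k+\mathbf q$ in the ball, one inside and one outside the region $\xi^2<\eta^2$. In the variables $r=k$ and $r'=|\mathbf k+\mathbf q|$, the measure is $2\pi rr'\,dr\,dr'/q$, with $|r-r'|\le q$.

For $q$ bounded away from zero, the singularities $1/(|r-k_\pm|+|r'-k_\pm|)$ are integrable. For small $q$, the radii $r,r'$ straddle a single Fermi radius, so the denominator is at least $c|r-r'|$. The double integral is then $O(q)$, which cancels the factor $1/q$. This proves Eq. (B2).

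### 2. Two bounds on $Z$

We claim that

$$\|Z\Pi\|_2\le CN,\qquad\|\gamma\Pi^\perp\Lambda^{1/2}\|_2\le C\sqrt P.\tag{B3}$$

For the first bound, note that $Z|i\rangle=(L+\Lambda_k)^{-1}W|i\rangle$ and

$$W=H_t\hat\phi+\hat\phi H[tw]+t^2(|w|^2-1)+t\sigma_3[K,\hat w].$$

Since $|H_t|\le L$, the resolvent absorbs the factor $H_t$. Each remaining operator, multiplied on the right by $\Pi$, has $\|\cdot\|_2\le CN$.

For the second bound, $L\le\sqrt5\,h$ on the range of $\gamma$, while $\Lambda_k\ge10h$ outside the ball. There $\gamma Z|i\rangle=\gamma(L-\Lambda_k)|i\rangle$ implies $\|\gamma|i\rangle\|\le2\|Z|i\rangle\|/\Lambda_k$.

### 3. Proof of part (a)

Write $X=-\tau(\Pi W\Pi Q)-\tau(\Pi W\Pi^\perp\gamma)$.

In the first trace, the term $|\phi|^2$ of Eq. (B1) contributes at most $C\|\phi\|^2$, because $-1\le Q\le1$. By Eq. (B2), the other terms contribute at most $CN\sqrt X$.

In the second trace we use $W=\Lambda Z+ZL$ and $L\Pi^\perp\gamma=\Pi^\perp\gamma L+[\Pi,Z]\gamma$. Equation (B3) bounds it by $CN(N+\sqrt P)$. Solving the resulting inequality for $X$ gives

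$$X\le C(N^2+N\sqrt P).\tag{B4}$$

Now put $y=\sqrt{x+t^2}$, $E=\sqrt{\xi_k^2+t^2}$ and $h_t=\sqrt{\eta^2+t^2}\le h$. Outside the ball $E\ge10h$, so

$$-b_{f_t}=\frac{(y-E)^2}{2E}-(h_t-y)_+\ge\frac{(y-E)^2}{4E}\ge-\frac12b_\Phi .$$

Inside the ball we use the concavity of $f_t(x)-(\eta^2-x)_+/(2h_t)$. It shows that this region contributes at least $-X/(2h_t)$ to $R_t$. Its contribution to $P$ is at most $CN^2$, by Eq. (B3).

Therefore $R_t\ge P/2-C(N^2+X)$. By Eq. (B4), for a sufficiently large constant $C_1$,

$$U_t\equiv R_t+C_1N^2\ge c\,(P+X+N^2).\tag{B5}$$

This proves part (a).

### 4. Response to the induced gap

The difference $\delta A=A_d-A_0$ has the form $d(V+\mathbf v\cdot\nabla)$, where

$$V=d(|w|^2-1)+2\,\mathrm{Re}(\bar w\phi)-\sigma_3\nabla^2\hat w,\qquad\mathbf v=-2\sigma_3\nabla\hat w.$$

Thus $\|V\|+\|\mathbf v\|\le CN$ and $|\mathbf v|\le C$.

Since $\sigma_3H_t-K$ is anti-Hermitian, $\langle\psi|K|\psi\rangle\le\|\psi\|\|H_t\psi\|$. It follows that $L^{-1}\Lambda^{1/2}$ is bounded, uniformly in $\phi$. Because $\int_k\Lambda_k^{-2}<\infty$, we get

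$$\|L^{-1}V\Lambda^{-1/2}\|_2\le C\|\Lambda^{-1/2}V\Lambda^{-1/2}\|_2\le CN.$$

Moreover $\nabla\Lambda^{-1/2}$ is bounded, and $L^{-1}=\Lambda^{-1}-L^{-1}Z\Lambda^{-1}$ gives $\|L^{-1}\mathbf v\|_2\le C(N+\sqrt P)$. Altogether,

$$\|L^{-1}\delta A\,\Lambda^{-1/2}\|_2\le Cd\sqrt{U_t}.\tag{B6}$$

Let $F$ be a Lipschitz function on $[h,\infty)$ with $|F'(y)|\le C/y^2$. Then $|F(y)-F(y')|\le C|y-y'|/(yy')$. Applied to each plane wave, this gives $\|L[F(L)-F(\Lambda)]\Lambda^{1/2}\|_2\le C\sqrt P$. With Eq. (B6),

$$\big|\tau\big(\delta A\,[F(L)-F(\Lambda)]\big)\big|\le CdU_t.\tag{B7}$$

The same bound holds for the step function. Indeed,

$$\tau(\delta A\,Q)=\tau(\Pi\,\delta A\,\Pi Q)+\tau(\Pi\,\delta A\,\Pi^\perp\gamma)+\tau(\Pi^\perp\delta A\,\gamma).$$

The first term is controlled by Eq. (B2). The second is controlled by $\|\delta A\,\Pi\|_2\le CdN$ and Eq. (B3). The third is controlled by Eqs. (B3) and (B6), since $\gamma L$ is bounded. Hence

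$$|\tau(\delta A\,Q)|\le CdU_t.\tag{B8}$$

### 5. Proof of part (b)

The function $\Psi=f_d-12\Phi$ is convex. Its slope jumps upward at $\eta^2$, and beyond that point $(x+4h^2)/(x+d^2)\le5$, while $5^{3/2}<12$. The function $-\Phi$ is convex too.

Let $f$ be either of these functions, and let $\{t,t'\}=\{0,d\}$. We claim that

$$\mathcal B_f[A_{t'}]\ge\mathcal B_f[A_t]-CdU_t.\tag{B9}$$

First replace $f$ by the convex function $f_n$ that continues it affinely beyond $x=n>\eta^2$. Affine terms do not affect $\mathcal B$, so we may subtract this affine part. The functions of $A_t$, $A_{t'}$ and $K^2$ that occur then have finite rank in each Bloch sector. Klein's convexity inequality for traces gives

$$\mathcal B_{f_n}[A_{t'}]-\mathcal B_{f_n}[A_t]\ge\tau\big((A_{t'}-A_t)[f_n'(A_t)-f_n'(K^2)]\big).$$

Here $f_n'$ is a bounded multiple of $\mathbb 1(x<\eta^2)$ plus a function $F(\Phi(x))$ of the type in Eq. (B7), uniformly in $n$. By Eqs. (B7) and (B8), the right side is at least $-CdU_t$. Since $b_{f_n}$ increases to $b_f$, monotone convergence proves Eq. (B9).

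Apply Eq. (B9) to $\Psi$ with $t=d$, and to $-\Phi$ with $t=0$. This yields

$$\mathcal B_{f_d}[A_d]\le\mathcal B_{f_d}[A_0]+Cd(U_0+U_d).$$

It remains to replace $f_d$ by $f_0$. The slope of $f_d-f_0$ jumps downward at $\eta^2$, and beyond that point its second derivative is at most $\frac38d^2x^{-5/2}$. So $f_d-f_0+Cd^2\Phi$ is concave, and Eq. (B5) gives $\mathcal B_{f_d}[A_0]\le\mathcal B_{f_0}[A_0]+Cd^2U_0$.

Combining these inequalities, $U_d\ge U_0-Cd(U_0+U_d)$. Hence $U_d\ge(1-2Cd)U_0$, which is Eq. (10). ∎

## APPENDIX C: THE NORMAL WINDOW

We have $\max(|x|,h)=(|x-h|+|x+h|)/2$. Particle-hole symmetry therefore allows us to replace $\max(|H|,h)$ in Eq. (1) by $|\mathsf H|$, with $\mathsf H=H-h$ and the momentum integral taken over centered balls.

Let $\varepsilon_i=\pm\xi_k-h$ be the diagonal entries of $\mathsf H$, and choose $E_i=\max(|\varepsilon_i|,\delta)$ with $\delta>0$. Then

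$$\langle i|\,|\mathsf H|\,|i\rangle=\frac{\varepsilon_i^2+\|\Delta\|^2+E_i^2-\|(|\mathsf H|-E_i)|i\rangle\|^2}{2E_i}.$$

Insert this identity in Eq. (1) and apply Eq. (A1). Shifting $\mathbf k$ by $\pm\mathbf q/2$ in the terms $1/E_i$ produces no surface term. Letting $\delta\to0$, we obtain

$$\mathcal E_h[\Delta]-\mathcal E_h[0]\ge\sum_{\mathbf q}|\Delta_{\mathbf q}|^2\int_k\Big[\frac1{2k^2}-\frac1{|\xi_{\mathbf k+\mathbf q/2}-h|+|\xi_{\mathbf k-\mathbf q/2}+h|}\Big].$$

The last denominator equals $\max(|s|,|z|)$, where $s=2(\xi_k+q^2/4)$ and $z=2\mathbf k\cdot\mathbf q-2h$. Under the angular average, $z$ is uniform on an interval centered at $-2h$.

If the half-width of this interval is at most $h$, then $|z|\ge h$. Otherwise, recentering it at zero and shrinking it to $[-h,h]$ can only increase the average of $1/\max(|s|,|z|)$. In both cases this average is at most

$$\mathcal Y(s)=\frac1h\int_0^h\frac{dz}{\max(|s|,z)}.$$

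The function $\lambda^\sharp(\mu)=\int_k[1/(2k^2)-\mathcal Y(2\xi_k)]$ decreases with $\mu$, because the density of states increases with energy. The momentum $q$ only lowers $\mu$ to $\mu-q^2/4$. Therefore

$$\mathcal E_h[\Delta]-\mathcal E_h[0]\ge\lambda^\sharp(\mu)\|\Delta\|^2 .$$

Since $\lambda^\sharp$ is continuous in $h$, every $\lambda_0<\lambda^\sharp$ gives a normal point. For $\mu\le0$ the integrand is nonnegative and not identically zero, so $\lambda^\sharp>0$.

For $h\le2\mu$, the quantity $-8\pi^2\lambda^\sharp$ is the average over $0<b<h/2$ of

$$I_b=\int_0^\infty\!\sqrt\varepsilon\,\Big[\frac1{\max(|\varepsilon-\mu|,b)}-\frac1\varepsilon\Big]d\varepsilon .$$

Put $p_\pm=\sqrt{\mu\pm b}$. By concavity, $b^{-1}\int_{\mu-b}^{\mu+b}\sqrt\varepsilon\,d\varepsilon\le2\sqrt\mu$. The remaining integrals are elementary and give

$$I_b\le2\sqrt\mu\Big[1+\ln\frac{(p_++\sqrt\mu)(p_-+\sqrt\mu)}b\Big]-2(p_++p_-)\le2\sqrt\mu\Big[\ln\frac{4\mu}b+1-\sqrt2\Big],$$

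where we used $\sqrt{2\mu}\le p_++p_-\le2\sqrt\mu$. Averaging over $b$ gives Eq. (8) and completes the proof of Proposition 3. ∎
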